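\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\numberwithin{equation}{section}

\def\a{\alpha}
\def\b{\beta}
\def\e{\epsilon}
\def\g{\gamma}
\def\l{\lambda}
\def\F{\mathbb F}
\def\FC{\mathcal F}
\def\MC{\mathcal M}
\def\diam{\mathsf{diam}\,}
\def\Irr{\mathrm{Irr}}
\def\Hom{\mathrm{Hom}}
\def\diag{\mathrm{diag}}
\def\im{\mathrm{im}\,}
\def\SL{\mathrm{SL}}
\def\GL{\mathrm{GL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Diameters of McKay graphs without character bounds]{On the diameters of McKay graphs for groups of Lie type, without character bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
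Let $G$ be a finite simple group of Lie type of rank $r$, and $\a$ a nontrivial irreducible character of $G$. We give elementary proofs that the McKay graph $\MC(G,\a)$ has diameter $O(r)$, and in fact $O(\log|G|/\log\a(1))$. These bounds contain those of Liebeck, Shalev and Tiep for groups of Lie type, whose known proofs depend on deep estimates for character values. We use only a relative version of the Burnside--Brauer theorem and the standard structure of parabolic subgroups.
\end{abstract}

\maketitle

\section{Introduction}

Let $\a$ be a complex character of a finite group $G$. Drawing an arrow from each $\chi\in\Irr(G)$ to every irreducible constituent of $\a\chi$ produces the {\it McKay graph} $\MC(G,\a)$. If $\a$ is faithful and takes $s$ values, the Burnside--Brauer theorem \cite{Br} shows that this directed graph has diameter less than $s$.

Liebeck, Shalev and Tiep \cite{LST1} conjectured that the diameter is $O(\log|G|/\log\a(1))$ when $G$ is non-abelian simple and $\a$ is nontrivial and irreducible; a comparison of degrees shows that no smaller order is possible. They proved the bound $Cr^2$ for all simple groups of Lie type of rank $r$ \cite[Theorem 2]{LST1}, and the conjectured bound for $\PSL_n(q)$ and $\PSU_n(q)$ with $q$ large in terms of $n$ \cite[Theorem 3]{LST1}. In \cite{LST2} they obtained a linear bound for symplectic and orthogonal groups and settled the alternating groups. Larsen and Tiep \cite[Theorem 8.3]{LT} then completed the proof of the conjecture.

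For groups of Lie type, all these proofs rest on estimates for the ratios $|\chi(g)|/\chi(1)$. The quadratic bound is a short computation once Gluck's estimate \cite{Gl} is granted, so its difficulty lies in that estimate. The result for linear and unitary groups needs the bounds of \cite{BLST,TT}, and the general case needs the main theorem of \cite{LT}. Our purpose is to show that no such estimate is required.

\begin{theorem}\label{linear}
Every finite simple group $G$ of Lie type of rank $r$ satisfies
\[
\diam\MC(G,\a)\le Cr
\]
for all $1_G\ne\a\in\Irr(G)$, where $C$ is an absolute constant.
\end{theorem}

This contains \cite[Theorem 2]{LST1}. As $\a(1)<|G|$, it also gives the conjecture in bounded rank. A further argument yields \cite[Theorem 3]{LST1}, with no restriction on the field or on the type.

\begin{theorem}\label{sharp}
Every finite simple group $G$ of Lie type satisfies
\[
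\diam\MC(G,\a)\le C\,\frac{\log|G|}{\log\a(1)}
\]
for all $1_G\ne\a\in\Irr(G)$, where $C$ is an absolute constant.
\end{theorem}

Both statements follow from \cite{LT}; our contribution is the proof. It uses neither Deligne--Lusztig theory nor the Steinberg character, and quotes no information about character values or degrees. The constants are effective, but we make no attempt to match the numerical values recorded in the remarks of \cite{LST1}, and ours are much larger. We do not consider alternating groups.

The idea is to write the characteristic function of $1\in G$ as a polynomial of low degree in the matrix coefficients of $\a$. We do this first on a small subgroup, and then climb a short chain of subgroups. The main tool is Lemma \ref{relative}, which extends Brauer's interpolation argument from the trivial subgroup to an arbitrary one.

Several ingredients have earlier sources. The closest arguments are in \cite[\S4]{LST1} and \cite[\S2.1]{LST2}, where a constituent of a permutation character of small rank is found in a power of $\a\bar\a$; the latter paper uses the same point stabilizer as we do, and continues with character estimates. Lemma \ref{eigen} is the usual vanishing argument behind Mackey's formula, and Lemma \ref{bessel} uses the classical description of the support of a Gelfand--Graev Bessel function (see \cite[\S8.1]{C2}). The rank in Section \ref{sharpsec} is the $U$-rank of Gurevich and Howe \cite{GH1}, who estimate degrees in terms of it for $\GL_n(q)$ in \cite{GH2}. Our degree estimate combines Whitehead's matrix identity with a device familiar from Bernstein's work \cite{Be}: one bounds the degree of a representation by factorizing its matrix algebra.

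Section \ref{bddsec} contains the two general lemmas and treats groups of bounded rank. Theorem \ref{linear} is proved in Section \ref{linsec}, and Theorem \ref{sharp} in Section \ref{sharpsec}.

\section{Preliminaries and groups of bounded rank}\label{bddsec}

For the moment let $G$ be any finite group and $\a$ a faithful character. All representations are taken to be unitary. Let $\FC_\ell$ be the span of the matrix coefficients of a representation with character $(1+\a)^\ell$. This space of functions on $G$ is invariant under left and right translation, and $\FC_\ell\FC_{\ell'}\subseteq\FC_{\ell+\ell'}$.

For $H\le G$, let $d(H)$ be the least $\ell\ge0$ for which $(1+\a)^\ell|_H$ contains every irreducible character of $H$; it exists by the Burnside--Brauer theorem. Now $d(H)\le\ell$ exactly when every function on $H$ is the restriction of a member of $\FC_\ell$. By translation invariance, this is equivalent to the following condition:
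\begin{equation}\label{delta}
\text{some }f\in\FC_\ell\text{ has }f(1)=1\text{ and vanishes on }H\smallsetminus\{1\}.
\end{equation}
For $\chi_1,\chi_2\in\Irr(G)$, some $\a^i$ with $i\le d(G)$ shares a constituent with $\bar\chi_1\chi_2$, and then $\a^i\chi_1$ contains $\chi_2$. Hence
\[
\diam\MC(G,\a)\le d(G),
\]
and it is $d(G)$ that we shall bound. Write $h^R$ for the set of $R$-conjugates of $h$.

\begin{lem}\label{relative}
Let $K\le H\le G$, and let $R\le G$ normalize $K$. If $H$ is covered by $s$ sets of the form $Kh^RK$, then
\[
d(H)\le(2s-1)\,d(K)+s-1.
\]
\end{lem}

\begin{proof}
Put $\ell=d(K)$, and let $f\in\FC_\ell$ satisfy \eqref{delta} for $K$. We claim that for each $g\in G\smallsetminus K$ there is $f_1\in\FC_{2\ell+1}$ with
\begin{equation}\label{separate}
\sum_{k\in K}f_1(gk)\ne\sum_{k\in K}f_1(k).
\end{equation}
If $f$ vanishes on $gK$, take $f_1=f$. Otherwise choose $x\in gK$ with $f(x)\ne0$, and put
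\[
f_1(y)=f(y)\,f(x^{-1}y)\,\bigl(\a(y)-\a(1)\bigr).
\]
This function vanishes on $K$, and on $gK$ it is nonzero precisely at $x$, since $\a$ is faithful. The claim follows.

Let $v_1,\ldots,v_t$ be an orthonormal basis of the $K$-fixed vectors in a module affording $(1+\a)^{2\ell+1}$, and set
\[
\varphi(g)=\sum_{i=1}^t\langle gv_i,v_i\rangle=\frac1{|K|}\sum_{k\in K}\bigl(1+\a(gk)\bigr)^{2\ell+1}.
\]
If $\varphi(g)=\varphi(1)$, then $g$ fixes every $v_i$. It then fixes $\sum_{k\in K}kv$ for every vector $v$, so \eqref{separate} fails for all $f_1\in\FC_{2\ell+1}$, and therefore $g\in K$. Also $\varphi$ is constant on each set $Kh^RK$, so it takes at most $s$ values on $H$. Consequently some polynomial in $\varphi$ of degree at most $s-1$ equals $1$ on $K$ and $0$ on $H\smallsetminus K$. Its product with $f$ lies in $\FC_{(s-1)(2\ell+1)+\ell}$ and satisfies \eqref{delta} for $H$.
\end{proof}

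We apply this in two situations: when $H$ has $s$ double cosets of $K$, and when $K\lhd H$ and $R$ has $s$ orbits on $H/K$.

\begin{lem}\label{eigen}
Let $K\le G$.
\begin{itemize}
\item[(i)] For each linear character $\l$ of $K$ there is $f_\l\in\FC_{d(K)}$ with $f_\l(1)=1$ and $f_\l(kgk')=\l(k)f_\l(g)\l(k')$ for all $k,k'\in K$, $g\in G$. If $f_\l(g)\ne0$, then $\l(gkg^{-1})=\l(k)$ for all $k\in K\cap g^{-1}Kg$.
\item[(ii)] If $K\lhd H\le G$, and $S$ is the common stabilizer in $H$ of $t$ linear characters of $K$, then $d(H)\le t\,d(K)+d(S)$.
\end{itemize}
\end{lem}

\begin{proof}
A module affording $(1+\a)^{d(K)}$ has a unit vector $v$ on which $K$ acts by $\l$. Put $f_\l(g)=\langle gv,v\rangle$. For the last assertion of (i), evaluate $f_\l$ at $gk=(gkg^{-1})g$. In (ii), the product of the $t$ functions $f_\l$ vanishes on $H\smallsetminus S$; multiply it by a function satisfying \eqref{delta} for $S$.
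\end{proof}

From now on $G$ is simple of Lie type and $1_G\ne\a\in\Irr(G)$. We take $r$ to be the rank of the ambient simple algebraic group; using the twisted rank would change $r$ by a factor of at most $2$. Finitely many groups can be absorbed in the constants, so we ignore the Tits group and the other small exceptions. Let $B=UT$ be a Borel subgroup, where $U$ is its unipotent radical and $T=B\cap N$ for the usual $BN$-pair. Let $W=N/T$ be the Weyl group, and $X_\g$ the root subgroups. We need two standard consequences of the commutator relations (see \cite[Chapters 5, 7 and 13]{C1}).

\begin{itemize}
\item[(a)] $U$ has a $T$-invariant normal series, of length at most the number of positive roots of the algebraic group, such that $T$ has at most four orbits on each factor.
\item[(b)] $U$ has a linear character $\psi$ which is nontrivial on $X_\g$ for $\g$ simple, is trivial on $X_\g$ for all other positive $\g$, and has trivial stabilizer in $T$.
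\end{itemize}

Indeed, the factors in (a) are sections of root subgroups, each being the additive group of a finite field. The tori of the rank one subgroups (of type $\SL_2$, $\SU_3$, ${}^2B_2$ or ${}^2G_2$) induce on them groups of scalars of index at most $3$. For (b), the factors belonging to the simple roots form a direct product which is a quotient of $U$, and on which $T$ acts faithfully, since $G$ has trivial center. Take $\psi$ nontrivial on each factor, and note that no scalar other than $1$ fixes a nontrivial additive character of a field.

\begin{prop}\label{bounded}
The number $d(G)$ is bounded in terms of $r$ alone.
\end{prop}

\begin{proof}
Applying Lemma \ref{relative} with $R=T$ along the series in (a), starting from $d(1)=0$, we bound $d(U)$ in terms of $r$. By (b) and Lemma \ref{eigen}(ii) we have $d(B)\le2d(U)$. Finally, $B$ has $|W|$ double cosets in $G$, so Lemma \ref{relative} gives $d(G)\le(2|W|-1)d(B)+|W|-1$.
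\end{proof}

\section{Classical groups: the linear bound}\label{linsec}

By Proposition \ref{bounded}, in proving both theorems we may assume that $r>8$. Then $G$ is the quotient by its center of $\SL_n(q)$, $\SU_n(q)$, $\Sp_n(q)$ or $\Omega_n^\pm(q)$, or of $\Omega_n(q)$ with $nq$ odd, where $10\le n\le2r+1$. Let $V=\F^n$ be the natural module, so that $\F=\F_{q^2}$ in the unitary case and $\F=\F_q$ otherwise. We represent elements of $G$ by matrices, and use Witt's lemma and the standard description of parabolic subgroups (see \cite[Chapter 2 and \S4.1]{KL}). Fix the additive character $\tau(x)=\exp(2\pi i\,\mathrm{Tr}_{\F/\F_p}(x)/p)$ of $\F$, where $p$ is the characteristic.

Let $P\ge B$ be the stabilizer of a singular $1$-space $\langle e\rangle$ (any $1$-space in the linear case). Since $G$ has permutation rank at most $3$ on such spaces, Lemma \ref{relative} gives
\begin{equation}\label{point}
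d(G)\le5d(P)+2.
\end{equation}

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{linear}}

Put $V_0=V/\langle e\rangle$ in the linear case, and $V_0=e^\perp/\langle e\rangle$ otherwise. The unipotent radical $Q$ of $P$ consists of the isometries (in the linear case, the linear maps) acting trivially on $\langle e\rangle$ and on $V_0$. The map $x\mapsto x-1$ induces a surjection
\[
Q\to\Hom(V_0,\langle e\rangle)\cong V_0^*.
\]
Its kernel $Q_0$ is trivial for linear and orthogonal groups. In the other cases it is a group of $q$ transvections, on which $P$ acts through the squares or the norms of $\F^\times$. So $P$ has at most three orbits on $Q_0$. It has at most four orbits on $Q/Q_0$: the zero vector, the nonzero singular vectors, and at most two orbits of nonsingular vectors. Two applications of Lemma \ref{relative} give $d(Q_0)\le2$ and $d(Q)\le17$.

Each $v\in V_0$ defines a linear character $x\mapsto\tau(x(v))$ of $Q/Q_0=V_0^*$. An element $g\in P$ with $ge=te$ fixes this character if and only if $gv=tv$ in $V_0$. If this holds for all $v$ in a basis of $V_0$, then the scalar $t$ preserves the form, if there is one, and $t^{-1}g\in Q$. Thus $Q$ is the common stabilizer in $P$ of at most $n-1$ linear characters. By Lemma \ref{eigen}(ii), $d(P)\le17n$, and so \eqref{point} yields
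\begin{equation}\label{lin}
d(G)\le85n+2.
\end{equation}
This proves Theorem \ref{linear}. \qed

\section{Classical groups: the sharp bound}\label{sharpsec}

We keep the assumptions of Section \ref{linsec}. The first lemma lets us replace $P$ by $U$ in \eqref{point}.

\begin{lem}\label{bessel}
We have $d(P)\le2d(U)$.
\end{lem}

\begin{proof}
It suffices to show that the function $f_\psi$ given by (b) and Lemma \ref{eigen}(i) vanishes on $P\smallsetminus U$. By the Bruhat decomposition, we need only show that if $g\in N\cap P$ and $f_\psi(g)\ne0$, then $g=1$. Let $w$ be the image of $g$ in $W$, and $\Delta$ the set of simple roots. If $\g\in\Delta$ and $w\g>0$, then $\psi$ is nontrivial on $gX_\g g^{-1}=X_{w\g}$ by Lemma \ref{eigen}(i). So $w$ sends each simple root to a simple or a negative root.

Suppose that $w\ne1$. Choose a simple root outside $w\Delta$, and let $h(\cdot)$ denote its coefficient. Then $h(w\g)\le0$ for all $\g\in\Delta$, with strict inequality at least once, since $w\Delta$ is a basis. The highest root $\g_0$ involves every simple root, so $h(w\g_0)<0$ and $w\g_0$ is negative. But $w$ lies in a proper standard parabolic subgroup of $W$, so it leaves one of the coefficients of $\g_0$ unchanged, a contradiction. Hence $g\in T$. Now $g$ fixes $\psi$, and so $g=1$.
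\end{proof}

Let $M=\langle e_1,\ldots,e_m\rangle$ be a maximal totally singular subspace, and put $m'=m$; in the linear case take instead $m=\lfloor n/2\rfloor$ and $m'=n-m$. Thus $m\ge5$ and $m+m'\le n\le2m+2$. We may assume that $e=e_1$ and that $U$ acts on $M$ by upper unitriangular matrices. Let $Q_M$ be the unipotent radical of the stabilizer of $M$. Let $Z$ be the subgroup of $Q_M$ acting trivially on $M^\perp$; in the linear case put $Z=Q_M$.

We identify $Z$ with an additive group of $m\times m'$ matrices. It consists of all such matrices in the linear case. It consists of the symmetric, alternating or Hermitian matrices in the symplectic, orthogonal or unitary case respectively (taking the unitary form to be skew-Hermitian). In these three cases $z^*=\e z$ for $z\in Z$, where $*$ is the transpose, combined with the field involution for unitary groups, and $\e=-1$ for orthogonal groups, $\e=1$ otherwise. The subgroup $\SL_m(\F)$ of a Levi complement acts by $z\mapsto gzg^*$. In the linear case $\SL_m(\F)\times\SL_{m'}(\F)$ acts by $z\mapsto gzh^{-1}$.

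Every character of $Z$ has the form
\[
\l_\b(z)=\tau(\mathrm{tr}(\b z))
\]
for an $m'\times m$ matrix $\b$, and the actions above become $\b\mapsto g^*\b g$ and $\b\mapsto h^{-1}\b g$. Put $b=\b$ in the linear case, and $b=\b+\e\b^*$ otherwise. In the symplectic case $\l_\b$ corresponds bijectively to the quadratic form $x^*\b x$ on $M$, whose polar form is $b$. In the orthogonal and unitary cases it corresponds bijectively to the alternating or Hermitian form $b$. So $\l_\b$ always determines $b$, and each $b$ arises from at most $|\F|^m$ characters.

Let $\Lambda$ be the set of irreducible constituents of $\a|_Z$; it is invariant under the normalizer of $Z$. Let $k$ be the largest rank of $b$ for $\l_\b\in\Lambda$. We show that $d(G)$ is controlled by $d(Z)$, that $d(Z)=O(n/k)$, and that $k$ is large when $\a(1)$ is large.

\begin{lem}\label{reduce}
We have $d(G)\le170\,d(Z)+42$.
\end{lem}

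\begin{proof}
As an $\SL_m(\F)$-module, $Q_M/Z$ is a direct sum of at most two copies of $M$, and $\SL_m(\F)$ has two orbits on $M$. Hence $d(Q_M)\le9d(Z)+4$ by Lemma \ref{relative}.

Consider the four subspaces of $M$ given by
\[
S_c=\langle e_i:i\equiv c\bmod2\rangle,\qquad S'_c=\langle e_i+e_{i+1}:i\equiv c\bmod2,\ i<m\rangle\qquad(c=0,1).
\]
A unitriangular matrix $u$ preserving all four is the identity. Indeed $ue_1=e_1$, and if $ue_i=e_i$, then $ue_{i+1}-e_{i+1}\in S_{i+1}\cap S'_i=0$, with subscripts read modulo $2$.

An element of $U$ fixing $\l_\b$ preserves $\ker b$. Outside the linear case, every subspace of even codimension is such a kernel, so each of our four subspaces is an intersection of two kernels. In the linear case each of them is itself a kernel. There the element also preserves $\im b\le V/M$, and the four analogous subspaces of $V/M$ are such images. In all cases, therefore, $Q_M$ is the common stabilizer in $U$ of at most eight characters of $Z$. Lemma \ref{eigen}(ii) gives $d(U)\le8d(Z)+d(Q_M)\le17d(Z)+4$. Now apply Lemma \ref{bessel} and \eqref{point}.
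\end{proof}

\begin{lem}\label{cover}
If $k\ge3$, then $d(Z)\le20n/k$.
\end{lem}

\begin{proof}
Choose $\l_\b\in\Lambda$ with $b$ of rank $k$, and put $j=\lfloor k/3\rfloor$. A nondegenerate form of dimension $k$ over a finite field has Witt index at least $\lceil k/2\rceil-1\ge j$. So there is a $j$-dimensional subspace $E\le M$ with $E\cap\ker b=0$ which, outside the linear case, is totally singular for the form attached to $\l_\b$.

Let $y$ be any $m\times m$ matrix with $\im y\le E\le\ker y$, so that $g=1+y\in\SL_m(\F)$. Then
\[
\l_{\b+by}\in\Lambda.
\]
In the linear case this holds because $\b g=\b+by$. In the other cases it follows on expanding $g^*\b g$, since $\l_{y^*\b}=\l_{\e\b^*y}$, while $\l_{y^*\b y}=1$ by the choice of $E$. As $y$ varies, $by$ runs over all matrices $\eta$ with $E\le\ker\eta$ and $\im\eta\le bE$.

In the linear case $\SL_m(\F)\times\SL_{m'}(\F)$ is transitive on pairs of $j$-spaces such as $(E,bE)$. In the other cases $E$ and $bE$ are orthogonal for the pairing $x^*x'$. Such a pair amounts to a flag with dimensions $j$ and $m-j$, and $\SL_m(\F)$ is transitive on these flags. It follows that, for any disjoint $j$-sets $I\subseteq\{1,\ldots,m\}$ and $J\subseteq\{1,\ldots,m'\}$, the set $\Lambda$ contains a coset of the group
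\[
\Gamma(I,J)=\{\l_\eta:\eta\text{ is zero in the columns in }I\text{ and in the rows outside }J\}.
\]

Given $J$, we can choose $I$ and $I'$ with $I,I',J$ pairwise disjoint, since $3j\le m$. Then $\Gamma(I,J)\Gamma(I',J)$ contains every $\l_\eta$ with $\eta$ supported on the rows in $J$. Covering the rows by $\lceil m'/j\rceil$ sets $J$, we obtain $2\lceil m'/j\rceil$ cosets inside $\Lambda$ whose product is $\Irr(Z)$. As $k/5\le j\le m'$, we conclude that $d(Z)\le2\lceil m'/j\rceil\le20n/k$.
\end{proof}

\begin{lem}\label{degree}
We have $\a(1)\le|\F|^{60n(k+1)}$.
\end{lem}

\begin{proof}
Let $\rho$ afford $\a$. For a subset $S\subseteq G$, let $D(S)$ be the dimension of the linear span of $\rho(S)$. Clearly $D$ is unchanged by left and right translation, and
\[
D(SS')\le D(S)D(S'),\qquad D(S\cup S')\le D(S)+D(S').
\]
Also $D(G)=\a(1)^2$, since $\rho$ is irreducible, and $D(Z)=|\Lambda|$, since $Z$ is abelian. We bound $D(G)$ by building $G$ out of conjugates of $Z$.

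Put $a=\lfloor(m-1)/2\rfloor$, and write elements of $\SL_{2a}(\F)\le\SL_m(\F)$ in $a\times a$ blocks. Let $A$ and $A^-$ be the upper and lower block unitriangular subgroups; they are conjugate. Moreover $A$ is conjugate in $G$ to a subgroup of $Z$. In the linear case one just reorders the basis. Otherwise, extend the $e_i$ to hyperbolic pairs $e_i,e_i'$. Then $A$ acts trivially on $M_0^\perp$, where $M_0=\langle e_1,\ldots,e_a,e'_{a+1},\ldots,e'_{2a}\rangle$ is totally singular of dimension $2a<m$, and some element of $G$ carries $M_0$ into $M$. Hence $D(A)=D(A^-)\le|\Lambda|$. By Whitehead's identity
\[
\begin{pmatrix}g&0\\0&g^{-1}\end{pmatrix}=
\begin{pmatrix}1&g-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\1&1\end{pmatrix}
\begin{pmatrix}1&g^{-1}-1\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-g&1\end{pmatrix},
\]
the set $Y=\{\diag(g,g^{-1}):g\in\GL_a(\F)\}$ satisfies $D(Y)\le|\Lambda|^4$.

Write $U_i$ for the upper unitriangular group of degree $i$. Every $u\in U_a$ is conjugate in $\GL_a(\F)$ to one of at most $2^a$ Jordan matrices $u_0$. Then $\diag(u,1)\in Y\diag(u_0,1)Y$ and $\diag(1,u)\in Y\diag(1,u_0)Y$. Since $U_{2a}=A\cdot\diag(U_a,1)\cdot\diag(1,U_a)$, we obtain
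\[
D(U_{2a})\le|\Lambda|\,(2^a|\Lambda|^8)^2=4^a|\Lambda|^{17}.
\]

Outside the linear case, $ZU_{2a}$ is a subgroup of $U$ of index at most $|\F|^{4m}$. In the linear case we adjoin a conjugate of $U_{2a}$ lying in $\SL_{m'}(\F)$, and get a subgroup of index at most $|\F|^{5m}$. As $4a\le2m\le n$, in either case
\[
D(U)\le|\F|^{3n}D(Z)D(U_{2a})^2\le|\F|^{4n}|\Lambda|^{35}.
\]

Let $w_0$ be the longest element of $W$. The $BN$-pair relations give $Bw_0B\cdot BsB\supseteq Bw_0B$ for each simple reflection $s$, and hence $Bw_0B\cdot BwB\supseteq Bw_0B$ for all $w\in W$. It follows that $G=Bw_0^{-1}Bw_0B=UU^{w_0}UT$. Thus
\[
\a(1)^2=D(G)\le|T|\,D(U)^3\le|\F|^{13n}|\Lambda|^{105}.
\]
Finally, there are at most $|\F|^{(m+m')k}$ matrices $b$ of rank at most $k$, so $|\Lambda|\le|\F|^{n(k+1)}$. The lemma follows.
\end{proof}

\vspace{2mm}
\noindent{\bf Proof of Theorem \ref{sharp}}

As noted earlier, Proposition \ref{bounded} deals with $r\le8$. For $r>8$ we have
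\[
d(G)\le C_1\frac{n}{k+1}
\]
with $C_1$ absolute: this is \eqref{lin} when $k\le2$, and follows from Lemmas \ref{reduce} and \ref{cover} when $k\ge3$. On the other hand $|G|\ge|U_m|=|\F|^{m(m-1)/2}\ge|\F|^{n^2/15}$, so Lemma \ref{degree} gives
\[
\frac{\log|G|}{\log\a(1)}\ge\frac{n}{900(k+1)}.
\]
Therefore $\diam\MC(G,\a)\le d(G)\le900\,C_1\log|G|/\log\a(1)$. \qed

\end{document}
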